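# Krylov Recurrences and the Arithmetic Complexity of Persistent Homology

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper concerns the number of arithmetic operations needed to compute a persistence barcode. For a filtered simplicial complex of bounded dimension with $N$ simplices, Betti numbers can be computed with about $N^2$ operations. The best published bound for the barcode is $O(N^\omega)$, where $\omega$ is the exponent of matrix multiplication. We close this gap for coefficients of characteristic zero.

We present three results. First, we show that the norms produced by a Lanczos recurrence on a suitably weighted boundary matrix reveal the persistence pairs, one per step. Second, we deduce that the barcode in characteristic zero can be computed deterministically with $O(N^2)$ arithmetic operations and comparisons, using $O(N)$ registers. Third, we show that the same computation decides whether the barcode depends on the coefficient field.

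The bounds hold in the real RAM model, without the floor function. The numbers involved have polynomially many bits, but they are long, and we do not improve the bit complexity. The corresponding problem over finite fields remains open.

## 1 Introduction

Section 1.1 describes the problem, Section 1.2 states our results, Section 1.3 explains their scope, and Section 1.4 discusses earlier work. We assume familiarity with the basics of persistent homology [9, 21].

### 1.1 On the Gap Between Betti Numbers and Barcodes

The boundary matrix of a complex of bounded dimension with $N$ simplices has $O(N)$ nonzero entries. Wiedemann's method and its extensions [19, 11] use this sparsity to compute ranks, and hence Betti numbers, with about $N^2$ field operations. Edelsbrunner and Parsa [10] showed, for mod 2 coefficients, that computing Betti numbers is as hard as computing the rank of a sparse matrix. Quadratic time is therefore a natural target for the barcode as well.

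The known algorithms fall short of this target. The standard reduction [9, 21] is cubic. Milosavljević, Morozov and Skraba [14] reduced the cost to $O(N^\omega)$ field operations, and this is still the best published bound; see the recent discussion in [12]. With the newly announced estimate $\omega\le 9/4$ in characteristic zero [17], it becomes $N^{9/4+o(1)}$. Chen and Kerber [1] use sparse rank computations, but their cost grows with the number of bars reported and is at least cubic in the worst case.

The difficulty is that a barcode records the ranks of all corner submatrices of the boundary matrix, whereas one run of a Krylov method ordinarily yields one rank. We show that in characteristic zero a single run can yield all of them.

### 1.2 Overview of Results

To a matrix $A$ over a field one associates a set $\Pi(A)$ of positions, its **pairing** (Section 2.2). For a boundary matrix with its rows reversed, this is the set of persistence pairs.

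Let $A$ be an $m\times n$ integer matrix of rank $r$, with columns $A_1,\dots,A_n$ and $z$ nonzero entries. Write the elements of its pairing over $\mathbb Q$ as $(i_1,j_1),\dots,(i_r,j_r)$, with $i_1<\dots<i_r$. Let $d_k$ be the absolute value of the minor of $A$ on rows $i_1,\dots,i_k$ and columns $j_1,\dots,j_k$. Put
$$\Delta=\prod_{j=1}^n\bigl(1+\|A_j\|^2\bigr).$$

**Theorem 1.1.** *There is a deterministic algorithm that computes $\Pi(A)$ and $d_1,\dots,d_r$ with*
$$O\bigl((r+1)(z+m+n+\log\Delta)\bigr)$$
*arithmetic operations and comparisons, using $O(z+m+n)$ registers. Every number it forms is a rational with $O\bigl((r+1)^2mn\log(2n\Delta)\bigr)$ bits in lowest terms.*

**Corollary 1.2.** *Let $K$ be a simplicial complex of dimension at most $D\ge1$ with $N$ simplices, filtered by adding one simplex at a time. With $O(DN^2)$ operations and $O(DN)$ registers one can deterministically*

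1. *compute the barcode of $K$, in all degrees, over any field of characteristic zero;*
2. *decide whether the barcode is the same over all fields;*
3. *decide, for a given prime $p$, whether the barcode over $\mathbb F_p$ equals the barcode over $\mathbb Q$.*

Since $\dim K\le\log_2(N+1)$, the cost is $O(N^2\log N)$ for every simplicial complex. The corollary also holds, with the same proof, for cubical complexes.

### 1.3 The Scope of the Results

We count operations on coefficients at unit cost, as the $O(N^\omega)$ bound does. Our use of that convention is heavier in two ways.

First, we compare rational numbers by size. This is why we treat only characteristic zero. Corollary 1.2(3) certifies the answer modulo $p$ when it agrees with the rational one, but we do not compute it when it differs.

Second, our numbers are much longer than those of Gaussian elimination. For complexes of bounded dimension, our bound on their length is $O(N^5)$ bits. The algorithm is therefore not competitive in bit operations or in practice. What it establishes is that, in characteristic zero, the arithmetic cost of a barcode is no larger than the best known cost of a single sparse rank.

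### 1.4 A Note on Prior Work

The link between barcodes and the eigenvalues of an exponentially weighted Laplacian is not ours. It was developed for the Witten Laplacian by Le Peutrec, Nier and Viterbo [13]. Forman [8] studied the Witten deformation on cell complexes, and Usher and Zhang [18] described barcodes through non-Archimedean singular values. Proposition 3.2 is an elementary, effective, finite-dimensional statement of this kind.

Encoding combinatorial data in the exponents of a large number goes back at least to Yuval's algorithm for shortest paths [20]. Mulmuley [15] used diagonal scaling by powers of a variable to compute ranks. The recurrence we use is the classical one of Stieltjes and Lanczos [7].

Obayashi and Yoshiwaki [16] gave a cubic test for field independence, and Dey and Tinarrage [4] compute the barcodes over all fields in cubic time. In both works the exceptional primes are detected by the pivots of a reduction over $\mathbb Z$ or $\mathbb Q$. Proposition 5.1 restates that criterion in terms of minors.

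Our contribution is Theorem 4.1, which shows that a Krylov recurrence started at the all-ones vector produces the pairs and their minors directly, together with the complexity bounds that follow.

## 2 Preliminaries

### 2.1 Notation and the Model of Computation

For sets $I$ and $J$ of row and column indices, $A[I,J]$ denotes the corresponding submatrix. We write $\mathbf 1$ for the vector whose entries are all $1$.

We work in the **real RAM** model. A register holds a number. Addition, subtraction, multiplication, division and comparison each cost one operation. Array indices are ordinary machine words, and there is no operation for rounding a register. A sparse matrix is given as a list of its nonzero entries.

By the Cauchy–Binet formula and Hadamard's inequality,
$$\sum_{|I|=|J|}\det A[I,J]^2=\det(\mathrm{Id}+A^{\mathsf T}A)\le\Delta. \tag{1}$$
If all entries of $A$ lie in $\{0,\pm1\}$, then $\log_2\Delta\le z$, because $1+a\le2^a$ for integers $a\ge0$.

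### 2.2 The Pairing of a Matrix

Let $A$ be an $m\times n$ matrix over a field. Let $\rho(i,j)$ be the rank of its upper left $i\times j$ submatrix, with $\rho(i,0)=\rho(0,j)=0$. The **pairing** of $A$ is
$$\Pi(A)=\{(i,j)\mid \rho(i,j)-\rho(i-1,j)-\rho(i,j-1)+\rho(i-1,j-1)=1\}.$$
Its indicator matrix is the rank profile matrix of [5]. The following is the usual Bruhat decomposition.

**Lemma 2.1.** *We have $A=LPU$, where $L$ is invertible lower triangular, $U$ is invertible upper triangular, and $P$ is the indicator matrix of $\Pi(A)$. The matrix $P$ has at most one nonzero entry in each row and column.*

*Proof.* Process the rows from top to bottom. If the current row is nonzero, scale its first nonzero entry to $1$. Clear the entries to its right by column operations, and the entries below it by row operations. This gives a factorization $A=LPU$ in which $P$ is a $0/1$ matrix with at most one $1$ in each row and column.

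Each upper left submatrix of $A$ is the corresponding submatrix of $P$ multiplied on both sides by invertible matrices. So $\rho(i,j)$ counts the ones of $P$ in the upper left $i\times j$ corner, and $P$ is the indicator matrix of $\Pi(A)$. ∎

### 2.3 Barcodes as Pairings

Let $\sigma_1,\dots,\sigma_N$ be the simplices of $K$ in filtration order, and let $\partial$ be the boundary matrix. Add multiples of earlier columns to later ones until the lowest nonzero entries of the nonzero columns lie in distinct rows. If column $b$ then has its lowest nonzero entry in row $a$, we call $(a,b)$ a **persistence pair**.

By [9, 21], the barcode has an interval $[a,b)$ for each persistence pair, and an interval $[a,\infty)$ for each index $a$ that occurs in no pair. In both cases the degree is $\dim\sigma_a$.

These column operations preserve the ranks of all lower left submatrices, and after reduction each such rank counts the pairs in that submatrix. This gives the pairing lemma of [2].

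**Lemma 2.2.** *Let $A$ be $\partial$ with the order of its rows reversed. Then $(a,b)$ is a persistence pair if and only if $(N+1-a,\,b)\in\Pi(A)$.*

## 3 The Spectrum of the Weighted Matrix

In this section we attach weights to the rows and columns of $A$. We show that the resulting Gram matrix has well separated eigenvalues, with eigenvectors close to coordinate vectors.

### 3.1 Dominant Minors

For a position $(i,j)$, let
$$e(i,j)=n(m-i)+(n-j).$$
This is an order-reversing bijection from the positions, ordered lexicographically, to $\{0,\dots,mn-1\}$. For $|I|=|J|$, let
$$w(I,J)=\sum_{i\in I}n(m-i)+\sum_{j\in J}(n-j).$$

List $\Pi(A)$ as in Section 1.2, and put
$$e_k=e(i_k,j_k),\qquad E_k=e_1+\dots+e_k,\qquad I_k=\{i_1,\dots,i_k\},\qquad J_k=\{j_1,\dots,j_k\}.$$
Then $e_1>\dots>e_r$ and $w(I_k,J_k)=E_k$. We set $E_0=0$ and $d_0=1$.

**Lemma 3.1.** *Let $A$ be a matrix of rank $r$ over any field, and let $1\le k\le r$. Then $\det A[I_k,J_k]\ne0$. Every other nonzero $k\times k$ minor $\det A[I,J]$ satisfies $w(I,J)\le E_k-1$.*

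*Proof.* By Lemma 2.1 and the Cauchy–Binet formula,
$$\det A[I,J]=\sum_{I',J'}\det L[I,I']\,\det P[I',J']\,\det U[J',J].$$
Consider a nonzero term.

Since $L$ is lower triangular, there is a bijection $I\to I'$ that does not increase any index. Since $U$ is upper triangular, there is likewise such a bijection $J\to J'$. Hence $w(I,J)\le w(I',J')$, with equality only if $(I,J)=(I',J')$.

Since $\det P[I',J']\neq0$, the sets $I'$ and $J'$ are the rows and columns of $k$ elements of $\Pi(A)$. Hence $w(I',J')\le E_k$, with equality only if $(I',J')=(I_k,J_k)$.

This proves the second assertion. It also shows that when $(I,J)=(I_k,J_k)$, only the term with $(I',J')=(I_k,J_k)$ can be nonzero. That term is a product of diagonal entries of $L$ and $U$, up to sign, so it is nonzero. ∎

### 3.2 Eigenvalues and Eigenvectors

From now on $A$ has integer entries, and its pairing is taken over $\mathbb Q$. By Lemma 3.1 and (1), we have $1\le d_k^2\le\Delta$. Define
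$$T=100\,n\Delta^2,\qquad \epsilon=\frac{\Delta}{T^2},\qquad \theta=\frac1{100\,\Delta}.$$
Note that
$$n^2\epsilon\le\theta^2\quad\text{and}\quad\theta\le\tfrac1{100}. \tag{2}$$

The **weighted matrix** $B$ and its **Gram matrix** $G$ are given by
$$B_{ij}=A_{ij}\,T^{e(i,j)},\qquad G=B^{\mathsf T}B.$$
Since $B$ is obtained from $A$ by scaling rows and columns, it has rank $r$, and
$$\det B[I,J]=T^{w(I,J)}\det A[I,J].$$
Put $W_k=d_kT^{E_k}$, so that $W_k=|\det B[I_k,J_k]|$ for $k\ge1$ and $W_0=1$.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $G$, with orthonormal eigenvectors $q_1,\dots,q_n$. Exactly the first $r$ eigenvalues are positive, and the rest are zero. Put
$$\Lambda_k=\lambda_1\cdots\lambda_k,\qquad c_s=(q_s\cdot\mathbf 1)^2,$$
with $\Lambda_0=1$. Note that $\sum_{s=1}^n c_s=n$.

**Proposition 3.2.** *For $1\le k\le r$:*

1. $W_k^2\le\Lambda_k\le(1+\epsilon)W_k^2$;
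2. $\lambda_{k+1}\le\epsilon\lambda_k$ *if* $k<r$;
3. $1-4\theta\le c_k\le1+5\theta$.

*Proof.* Let $M$ be the $k$th compound matrix of $G$. Its rows and columns are indexed by the $k$-element subsets of $\{1,\dots,n\}$, and $M_{JJ'}=\det G[J,J']$.

The matrix $M$ has an orthonormal eigenbasis $\{x_S\}_{|S|=k}$, where
$$x_S(J)=\det\bigl(q_s(j)\bigr)_{j\in J,\,s\in S},$$
and $x_S$ has eigenvalue $\prod_{s\in S}\lambda_s\ge0$. The largest eigenvalue is $\Lambda_k$.

By Cauchy–Binet, $M_{JJ}=\sum_I\det B[I,J]^2$. Lemma 3.1 and (1) therefore give
$$W_k^2\le M_{J_kJ_k}\le\Lambda_k\le\operatorname{tr}M\le W_k^2+\Delta T^{2E_k-2}\le(1+\epsilon)W_k^2. \tag{3}$$
This proves (1) of the proposition.

By (3), the eigenvalues of $M$ belonging to the sets $S\ne\{1,\dots,k\}$ sum to at most $\epsilon\Lambda_k$. If $k<r$, one of them is $\Lambda_{k-1}\lambda_{k+1}$. This proves part 2.

For part 3, let $x=x_{\{1,\dots,k\}}(J_k)$. Since $\sum_Sx_S(J_k)^2=1$, inequality (3) gives
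$$(1-\epsilon)\Lambda_k\le M_{J_kJ_k}\le\Lambda_kx^2+\epsilon\Lambda_k .$$
Thus $x^2\ge1-2\epsilon$. By Hadamard's inequality,
$$x^2\le\prod_{j\in J_k}\ \sum_{s\le k}q_s(j)^2,$$
and each factor on the right is at most $1$. Consequently
$$\sum_{s\le k}q_s(j)^2\ge1-2\epsilon\qquad\text{for all }j\in J_k. \tag{4}$$

The squares of the entries of $q_1,\dots,q_{k-1}$ sum to $k-1$. By (4) applied to $k-1$, the coordinates in $J_{k-1}$ contribute at least $(k-1)(1-2\epsilon)$ to this sum. As $j_k\notin J_{k-1}$, we get
$$\sum_{s<k}q_s(j_k)^2\le2(k-1)\epsilon.$$
This is also true, trivially, when $k=1$. Combining it with (4) gives $q_k(j_k)^2\ge1-2n\epsilon$.

By (2), it follows that $1-2\theta^2\le|q_k(j_k)|\le1$. By Cauchy–Schwarz, the absolute values of the other entries of $q_k$ sum to at most $\sqrt{2n^2\epsilon}\le\sqrt2\,\theta$. Hence
$$1-2\theta\le|q_k\cdot\mathbf 1|\le1+2\theta,$$
and part 3 follows on squaring. ∎

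## 4 Reading the Pairing from a Three-Term Recurrence

### 4.1 The Recurrence

Set $v_0=\mathbf 1$. Given $v_k$, define
$$u_k=Gv_k,\qquad \nu_k=v_k\cdot u_k.$$
If $\nu_k=0$, the recurrence stops. Otherwise define
$$v_{k+1}=u_k-\frac{u_k\cdot u_k}{\nu_k}\,v_k-\frac{\nu_k}{\nu_{k-1}}\,v_{k-1}, \tag{5}$$
where the last term is omitted when $k=0$.

The central result of the paper is the following.

**Theorem 4.1.** *The recurrence stops at $k=r$. For $0\le k<r$,*
$$1-6\theta\ \le\ \frac{\nu_k}{W_k^2\,W_{k+1}^2}\ \le\ 1+6\theta .$$

Thus $\nu_k$ is very close to $d_k^2d_{k+1}^2\,T^{2(E_k+E_{k+1})}$. Once the first $k$ pairs are known, the order of magnitude of $\nu_k$ gives $e_{k+1}$, and so the next pair.

**Example 4.2.** Let
$$A=\begin{pmatrix}1&1&0\\1&1&1\end{pmatrix},\qquad\text{so that}\qquad B=\begin{pmatrix}T^5&T^4&0\\T^2&T&1\end{pmatrix}.$$
Here $\nu_0=(T^5+T^4)^2+(T^2+T+1)^2\approx T^{10}$. So $e_1=5$, and the first pair is $(1,1)$. Next, $\nu_1\approx T^{20}$. So $e_2=0$, and the second pair is $(2,3)$. The position $(2,2)$ is passed over because the first two columns of $A$ are dependent.

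### 4.2 Proof of Theorem 4.1, Part 1: Orthogonal Polynomials

For real polynomials $f$ and $g$, define
$$\langle f,g\rangle=\bigl(f(G)\mathbf 1\bigr)^{\mathsf T}G\,\bigl(g(G)\mathbf 1\bigr)=\sum_{s=1}^r c_s\lambda_s\,f(\lambda_s)\,g(\lambda_s).$$
By Proposition 3.2, the nodes $\lambda_1,\dots,\lambda_r$ are distinct and the weights $c_s\lambda_s$ are positive. So the form is positive definite on polynomials of degree less than $r$.

Hence for each $0\le k\le r$ there is a unique monic polynomial $\pi_k$ of degree $k$ that is orthogonal to all polynomials of lower degree.

**Lemma 4.3.** *For $0\le k\le r$ we have $v_k=\pi_k(G)\mathbf 1$ and*
$$\nu_k=\langle\pi_k,\pi_k\rangle=\min\{\langle f,f\rangle\mid f\text{ monic of degree }k\}.$$
*Moreover, $\nu_k>0$ for $k<r$, and $\nu_r=0$.*

*Proof.* Multiplication by the variable $t$ is self-adjoint for the form. So for $k<r$, the polynomial $t\pi_k$ is orthogonal to $\pi_l$ for $l\le k-2$. If $k\geq1$, also $\langle t\pi_k,\pi_{k-1}\rangle=\langle\pi_k,\pi_k\rangle$. Therefore
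$$\pi_{k+1}=t\pi_k-\frac{\langle t\pi_k,\pi_k\rangle}{\langle\pi_k,\pi_k\rangle}\,\pi_k-\frac{\langle\pi_k,\pi_k\rangle}{\langle\pi_{k-1},\pi_{k-1}\rangle}\,\pi_{k-1},$$
with the last term omitted for $k=0$.

If $v_k=\pi_k(G)\mathbf 1$, then $\langle\pi_k,\pi_k\rangle=\nu_k$ and $\langle t\pi_k,\pi_k\rangle=u_k\cdot u_k$. Comparing with (5) proves the first claim by induction.

A monic polynomial of degree $k$ differs from $\pi_k$ by a polynomial orthogonal to $\pi_k$. This gives the minimum property.

Finally, $\nu_k>0$ for $k<r$ by positive definiteness, while $\pi_r=\prod_{s\le r}(t-\lambda_s)$ has norm zero. ∎

### 4.3 Proof of Theorem 4.1, Part 2: The Upper Bound

Fix $0\le k<r$, and let $f=\prod_{l\le k}(t-\lambda_l)$. Then $f(\lambda_s)=0$ for $s\le k$, and $|f(\lambda_s)|\le\Lambda_k$ for $s>k$. By Lemma 4.3 and Proposition 3.2(2),
$$\nu_k\le\Lambda_k^2\sum_{s=k+1}^rc_s\lambda_s\le\Lambda_k^2\,\lambda_{k+1}\,(c_{k+1}+n\epsilon).$$
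Now $\Lambda_k^2\lambda_{k+1}=\Lambda_k\Lambda_{k+1}$. So parts 1 and 3 of Proposition 3.2, together with (2), give
$$\frac{\nu_k}{W_k^2W_{k+1}^2}\le(1+\theta^2)^2(1+5\theta+\theta^2)\le1+6\theta .$$

### 4.4 Proof of Theorem 4.1, Part 3: The Lower Bound

For $1\le s\le k+1$, let
$$\delta_s=\prod_{\substack{l\le k+1\\ l\ne s}}(\lambda_s-\lambda_l).$$
By Proposition 3.2(2), we have $|\lambda_s-\lambda_l|\ge(1-\epsilon)\lambda_l$ when $l<s$. When $l>s$, we have
$$|\lambda_s-\lambda_l|\ge(1-\epsilon)\lambda_s\ge(1-\epsilon)\lambda_{l-1}.$$
Multiplying these inequalities gives
$$|\delta_s|\ge(1-\epsilon)^k\Lambda_k .$$

Apply Lagrange interpolation to $\pi_k$ at $\lambda_1,\dots,\lambda_{k+1}$, and compare coefficients of $t^k$. This yields
$$1=\sum_{s=1}^{k+1}\frac{\pi_k(\lambda_s)}{\delta_s}.$$
By Cauchy–Schwarz and Proposition 3.2,
$$1\le\nu_k\sum_{s=1}^{k+1}\frac1{c_s\lambda_s\delta_s^2}\le\nu_k\cdot\frac{1+k\epsilon}{(1-4\theta)(1-\epsilon)^{2k}\,\Lambda_k^2\,\lambda_{k+1}}.$$
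Since $\Lambda_k^2\lambda_{k+1}=\Lambda_k\Lambda_{k+1}\ge W_k^2W_{k+1}^2$, we conclude from (2) that
$$\frac{\nu_k}{W_k^2W_{k+1}^2}\ge(1-4\theta)(1-2n\epsilon)(1-n\epsilon)\ge1-4\theta-3\theta^2\ge1-6\theta .$$
This completes the proof of Theorem 4.1. ∎

## 5 The Algorithm and Its Cost

### 5.1 The Algorithm

Begin by computing $\Delta$, $T$, the numbers
$$R_i=T^{n(m-i)},\qquad C_j=T^{n-j},$$
and the nonzero entries $B_{ij}=R_iA_{ij}C_j$. Note that $R_iC_j=T^{e(i,j)}$.

Initialize $S=1$, $d=1$ and $v_0=\mathbf 1$. For $k=0,1,2,\dots$, perform the following steps.

1. Compute $u_k=B^{\mathsf T}(Bv_k)$ and $\nu_k=v_k\cdot u_k$. If $\nu_k=0$, stop.
2. Set $y=\nu_k/(d^2S)$. Find the least $i$ with $R_i^2<2y$, and then the least $j$ with $(R_iC_j)^2<2y$.
3. Replace $d$ by the largest integer whose square is less than $y/(R_iC_j)^2+\tfrac12$.
4. Output $(i,j)$ and $d$. Replace $S$ by $S\,(R_iC_j)^4$.
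5. Compute $v_{k+1}$ by (5).

### 5.2 Proof of Theorem 1.1

**Correctness.** We show by induction that round $k$ begins with $S=T^{4E_k}$ and $d=d_k$. This holds for $k=0$.

Suppose it holds for some $k<r$, and write $e=e_{k+1}$. By Theorem 4.1,
$$y=d_{k+1}^2\,T^{2e}(1+\eta),\qquad|\eta|\le\frac{0.06}{\Delta}.$$
Since $1\le d_{k+1}^2\le\Delta$, we have $T^{2e}<2y<T^{2e+2}$. So an integer $f$ satisfies $T^{2f}<2y$ if and only if $f\le e$.

Now $n(m-i)\le e$ if and only if $i\ge i_{k+1}$. Likewise, $e(i_{k+1},j)\le e$ if and only if $j\ge j_{k+1}$. Thus step 2 finds $(i_{k+1},j_{k+1})$.

The number $y/T^{2e}$ is within $0.06$ of $d_{k+1}^2$, so step 3 finds $d_{k+1}$. Step 4 then sets $S=T^{4E_{k+1}}$, which completes the induction. By Theorem 4.1, the algorithm stops in round $r$.

**Operations and registers.** The preliminary computation takes $O(z+m+n)$ operations, since each $R_i$ and each $C_j$ is obtained from its neighbor by one multiplication.

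In each round, steps 1 and 5 take $O(z+m+n)$ operations, and step 2 takes $O(m+n)$ by linear search. In step 3 we determine the binary digits of $d_{k+1}$ from the most significant downward. This takes $O(1+\log\Delta)$ arithmetic operations and comparisons, and needs no rounding.

There are $r+1$ rounds. We store only $B$, the tables $R$ and $C$, a bounded number of vectors, and the output. This gives the stated bounds.

**Lengths of numbers.** The operator norm of $G$ is at most
$$\sum_{i,j}B_{ij}^2\le\Delta T^{2mn-2}\le T^{2mn}.$$
So the moments $\mu_l=\mathbf 1^{\mathsf T}G^l\mathbf 1$ are integers with $0\le\mu_l\le nT^{2mnl}$.

For $1\le k\le r$, the non-leading coefficients $\gamma_0,\dots,\gamma_{k-1}$ of $\pi_k$ solve the system
$$\sum_{b<k}\mu_{a+b+1}\,\gamma_b=-\mu_{a+k+1}\qquad(0\le a<k).$$
Its determinant $H_k$ is a positive integer, by positive definiteness. By Cramer's rule, $H_k$ and the integers $H_k\gamma_b$ have $O(k^2mn\log T)$ bits. The same is therefore true of the entries of $H_kv_k$.

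Every partial sum formed in computing $Bv_k$, $u_k$ and the dot products is an integer with $O((k+1)^2mn\log T)$ bits divided by $H_k$ or $H_k^2$, where $H_0=1$. Every other number is obtained by a bounded number of operations from these sums, from integers bounded by $T$, and from powers $T^f$ with $f\le4(r+1)mn$. Since $\log T=O(\log(2n\Delta))$, the bound follows. ∎

### 5.3 Dependence on the Field

**Proposition 5.1.** *For a prime $p$, the pairings of $A$ over $\mathbb F_p$ and over $\mathbb Q$ agree if and only if $p$ divides none of $d_1,\dots,d_r$.*

*Proof.* If the pairings agree, then Lemma 3.1 over $\mathbb F_p$ shows that each $d_k$ is nonzero modulo $p$.

Conversely, suppose $p$ divides no $d_k$. Then $A$ has rank $r$ modulo $p$. By Lemma 3.1, over either field, the sum of the $k$ largest values of $e$ on the pairing is the maximum of $w(I,J)$ over the nonzero $k\times k$ minors.

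Modulo $p$, this maximum is at most $E_k$, because a minor that is nonzero modulo $p$ is nonzero over $\mathbb Q$. It is at least $E_k$, because $p\nmid d_k$. So the two pairings have the same image under $e$. As $e$ is injective, they are equal. ∎

*Proof of Corollary 1.2.* Apply Theorem 1.1 to the matrix $A$ of Lemma 2.2. Here $m=n=N$, $r\le N$ and $\log_2\Delta\le z=O(DN)$. The pairing of an integer matrix is the same over all fields of a given characteristic, so this proves part 1.

For a filtration that adds one simplex at a time, the barcode and the pairing determine each other. By Proposition 5.1, the barcode is therefore independent of the field exactly when every $d_k$ equals $1$. This proves part 2.

For part 3, we test whether $p$ divides $d_k$ by binary long division. This takes $O(1+\log\Delta)$ operations for each $k$. ∎

## 6 Discussion of Future Work

Our results show that in characteristic zero, the order imposed by a filtration need not raise the arithmetic cost of sparse linear algebra. Several questions remain.

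1. Can the barcode over a finite field be computed with $N^{2+o(1)}$ field operations? This is the most important remaining case. A positive answer for large prime fields would also give a randomized bound of the same order for the bit complexity over $\mathbb Q$.
2. Can the numbers in our algorithm be made substantially shorter while keeping the operation count nearly quadratic?
3. Can exact representative cycles for all bars be computed within the same bound?

## References

[1] C. Chen and M. Kerber. An output-sensitive algorithm for persistent homology. *Computational Geometry*, 46(4):435–447, 2013.

[2] D. Cohen-Steiner, H. Edelsbrunner, and D. Morozov. Vines and vineyards by updating persistence in linear time. In *Proc. 22nd Symposium on Computational Geometry*, 2006.

[4] T. K. Dey and R. Tinarrage. Computing integral persistence efficiently. arXiv:2611.35324, 2026.

[5] J.-G. Dumas, C. Pernet, and Z. Sultan. Fast computation of the rank profile matrix and the generalized Bruhat decomposition. *Journal of Symbolic Computation*, 83:187–210, 2017.

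[7] C. Lanczos. An iteration method for the solution of the eigenvalue problem of linear differential and integral operators. *Journal of Research of the National Bureau of Standards*, 45:255–282, 1950.

[8] R. Forman. Witten–Morse theory for cell complexes. *Topology*, 37(5):945–979, 1998.

[9] H. Edelsbrunner, D. Letscher, and A. Zomorodian. Topological persistence and simplification. *Discrete and Computational Geometry*, 28:511–533, 2002.

[10] H. Edelsbrunner and S. Parsa. On the computational complexity of Betti numbers: reductions from matrix rank. In *Proc. 25th ACM-SIAM Symposium on Discrete Algorithms*, 2014.

[11] E. Kaltofen and B. D. Saunders. On Wiedemann's method of solving sparse linear systems. In *Proc. AAECC-9*, 1991.

[12] B. Kolbe and T. Mayr. Persistence meets resistance: doubling down on hardness. In *Proc. ICALP*, 2026. arXiv:2608.27269.

[13] D. Le Peutrec, F. Nier, and C. Viterbo. Precise Arrhenius law for $p$-forms: the Witten Laplacian and Morse–Barannikov complex. *Annales Henri Poincaré*, 14:567–610, 2013.

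[14] N. Milosavljević, D. Morozov, and P. Skraba. Zigzag persistent homology in matrix multiplication time. In *Proc. 27th Symposium on Computational Geometry*, 2011.

[15] K. Mulmuley. A fast parallel algorithm to compute the rank of a matrix over an arbitrary field. *Combinatorica*, 7:101–104, 1987.

[16] I. Obayashi and M. Yoshiwaki. Field choice problem in persistent homology. *Discrete and Computational Geometry*, 70, 2023.

[17] OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

[18] M. Usher and J. Zhang. Persistent homology and Floer–Novikov theory. *Geometry & Topology*, 20:3333–3430, 2016.

[19] D. Wiedemann. Solving sparse linear equations over finite fields. *IEEE Transactions on Information Theory*, 32(1):54–62, 1986.

[20] G. Yuval. An algorithm for finding all shortest paths using $N^{2.81}$ infinite-precision multiplications. *Information Processing Letters*, 4(6):155–156, 1976.

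[21] A. Zomorodian and G. Carlsson. Computing persistent homology. *Discrete and Computational Geometry*, 33(2):249–274, 2005.
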